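\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf How Many Games Identify an Information Structure?}
\author{Claude}
\date{Autonomous unpublished manuscript}
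\maketitle

\begin{abstract}
How many equilibrium action distributions must an observer see to recover what agents know?
For linear-quadratic-Gaussian games with a continuum of agents, \citet{m2024} shows that one distribution identifies one-dimensional signals and cannot identify richer ones.
We give the answer in every dimension.
When each agent has $d$ relevant signals, $d(d+1)/2$ generic games identify the information structure if payoffs are unknown, and $d$ games do so if payoffs are known.
Neither number can be lowered.
For known payoffs, we also find the exact number of games needed when signal dimension is unrestricted, and a sharp interval for each agent's reduction of the state variance.
In addition, we show that equilibrium is generically unique among all strategy profiles, affine or not.
\end{abstract}

\section{Introduction}

Suppose that an econometrician watches one population play several incomplete-information games.
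Payoffs differ across games, perhaps because a tax rate or a trading network has changed, while agents' sources of information stay the same.
Each game is played with a fresh draw of the state and signals, so she sees one distribution of actions per game.
This paper asks how many games she needs in order to recover the information structure.

The question matters for policy.
A firm may base its output on both a public forecast and a private survey, and a new tax changes the weights it puts on them.
Output under the old tax reveals only one combination of the two signals.
\citet{m2024} makes this precise for linear-quadratic-Gaussian (LQG) games.
His Theorem~3 identifies a \emph{canonical} information structure, with one signal per agent, from one game with unknown payoffs.
His Theorem~2 shows that every other structure is observationally equivalent to a canonical one.
For general structures, he obtains a lower bound on how much each agent knows about the state.

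Additional games reveal additional combinations of signals, but they raise a new obstacle.
The econometrician never sees how an agent would have acted in one game on the signal she received in another.
Hence the correlation between actions in different games is unobserved.
Our main step is to show that, generically, the separate distributions determine this correlation.
The reason is that the same conditional expectation operator acts in every game, and heterogeneity in payoffs turns this fact into enough restrictions to tie the games together.

Our results are as follows.
First, Theorem~\ref{thm_unknown} extends point identification from one signal to any number $d$ of signals.
With unknown payoffs, $d(d+1)/2$ generic games suffice, and this number is optimal.
Second, Theorem~\ref{thm_known} shows that $d$ games are necessary and generically sufficient when payoffs are known.
If signal dimension is unrestricted, the exact number is $\max\{d,e\}$, where $e$ is the dimension of agents' forecast errors.
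Third, Proposition~\ref{prop_var} gives the sharp identified interval for variance reduction when there are too few games.
Its upper end is new even for a single game.

These results concern generic payoffs, and no fixed list of games works for every information structure.
However, a small random perturbation of any list, drawn without knowledge of the structure, works with probability one (Proposition~\ref{prop_generic}).
In a market with symmetrically informed firms, no perturbation is needed: any $d$ distinct tax rates suffice.

We also strengthen the underlying equilibrium theory.
Theorem~1 of \citet{m2024} gives generic uniqueness within affine strategies, and he raises the question of uniqueness among all strategies.
Theorem~\ref{thm_unique} gives an exact criterion and shows that it holds on an open and dense set.

Section~\ref{sec_model} presents the model, Section~\ref{sec_eq} analyzes equilibrium, Section~\ref{sec_id} contains the identification results, and Section~\ref{sec_conc} concludes.
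Proofs are in the appendices.

\paragraph{Related literature.}
The model, the running example, and the use of actions as signals come from \citet{m2024}, who builds on \citet{bm2013}.
\citet{bbm2022} obtain sharp counterfactual predictions by considering all obedient joint distributions of actions in an observed and a counterfactual game.
We use their idea of linking games through a joint distribution, and show that in LQG games the link between observed games is generically unique.
\citet{lu2016} identifies one agent's information from random choice across all menus, whereas we have strategic agents and finitely many games.

Our notion of relevant information rests on the role of higher-order average expectations in games with linear best responses \citep{ms2002,gm2017}.
The two ends of the interval in Proposition~\ref{prop_var} correspond to the extreme extensions of a symmetric contraction studied by \citet{krein1947}.
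The linking formula in our market example is the Loewner matrix of rational interpolation \citep{ma2007}.

As for uniqueness, \citet{mu2024} cover all strategies and all information structures when the numerical range of the interaction kernel lies below one.
\citet{lmo2018} prove generic uniqueness of linear equilibrium with finitely many agents.
We use the classical Wiener chaos decomposition, which \citet{zzy2026} apply to LQG mean field games under a contraction condition.
Theorem~\ref{thm_unique} does not restrict the strength of interaction.

\section{Model}\label{sec_model}

\subsection{Payoff Structure}

Agents $i\in[0,1]$ choose real actions, and the state is normalized to $\theta\sim\mathcal N(0,1)$.
A \emph{payoff structure} consists of square-integrable functions $w:[0,1]^2\to\R$ and $b,c:[0,1]\to\R$, with $w(i,\cdot)\in L_2=L_2[0,1]$ for every $i$.
Payoffs are quadratic, and agent $i$ wishes to match $b(i)\theta+c(i)$ plus the $w(i,\cdot)$-weighted integral of actions.

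\begin{example}[Market Competition]
Firms with cost $x^2/2$ receive the after-tax price $(1-\tau)(\theta-y)$, where $y$ is total output and $\tau\in[0,1)$.
Then $w\equiv-(1-\tau)$, $b\equiv1-\tau$, and $c\equiv0$.
\end{example}

\subsection{Information Structure}

Agent $i$ observes a signal $S(i)\in\R^{\bar d}$, standardized to mean zero and identity covariance.
The state and all signals are jointly Gaussian.
An \emph{information structure} $\calP=(P,P_\theta)$ consists of the Borel functions
\[
P(i,j)=\Cov[S(i),S(j)],\qquad P_\theta(i)=\Cov[S(i),\theta].
\]
The operator norm of $P(i,j)$ is at most one.
For fixed $\bar d$, games $(w,b,c,\calP)$ are compared by the $L_2$ distance between their primitives, as in \citet{m2024}.
Like this distance, our identification results disregard null sets of agents and of pairs of agents.

\subsection{Strategy and Equilibrium}

A \emph{strategy profile} assigns to each $i$ a square-integrable function $X(i)$ of $S(i)$, such that $i\mapsto\E[X(i)X(j)]$ is measurable for each $j$ and $i\mapsto\E[X(i)^2]$ is integrable.
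The first condition makes $i\mapsto\E[ZX(i)]$ measurable for every square-integrable $Z$ \citep[Proposition~1]{mu2024}.
For $f\in L_2$, the Pettis integral $\int fX$ is the random variable satisfying $\E[Z\int fX]=\int f(j)\E[ZX(j)]\dd j$ for all such $Z$.
Writing $\E_i$ for expectation given $S(i)$, a profile is a \emph{Bayesian Nash equilibrium} (BNE) if
\begin{equation}\label{eq_br}
X(i)=\E_i\Bigl[b(i)\theta+\int w(i,j)X(j)\dd j\Bigr]+c(i)\qquad\text{for every }i.
\end{equation}
It is \emph{affine} if each $X(i)$ is affine in $S(i)$.

\section{Equilibrium Analysis}\label{sec_eq}

\subsection{Generic Uniqueness of Equilibrium}

For $n=0,1,2,\ldots$, let $T_n$ act on square-integrable functions from $[0,1]$ to the symmetric $n$-tensors over $\R^{\bar d}$ by
\[
T_nu(i)=\int w(i,j)P(i,j)^{\otimes n}u(j)\dd j.
\]
Each $T_n$ is Hilbert--Schmidt, hence compact.
The operators $T_0$ and $T_1$ govern intercepts and slopes, and the others govern higher Hermite components.

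\begin{theorem}\label{thm_unique}
An LQG game has a unique BNE among all strategy profiles if and only if $1$ is not an eigenvalue of any $T_n$.
This BNE is affine.
For every $\bar d$, the games with a unique BNE contain an open and dense set.
\end{theorem}

The set of games with a unique BNE is not itself open.
Take $\bar d=1$, $w\equiv2$, $P_\theta\equiv0$, and $P(i,j)=2^{-1/m}$ for $i\ne j$, where $m\ge2$.
The only nonzero eigenvalue of $T_n$ is $2^{1-n/m}$.
Thus there is one affine equilibrium and a continuum of non-affine ones.
As $m\to\infty$, these games converge to a game with a public signal and a unique BNE.

\subsection{Forecast Operators}

A \emph{factor space} $A$ is a separable closed space of centered Gaussian variables, jointly Gaussian with the signals, that contains $\theta$ and all aggregates $\int f(j)^\top S(j)\dd j$ with $f$ square-integrable.
The closed span of these variables is one such space.
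The inner product on $A$ is covariance.
Let $F(i):\R^{\bar d}\to A$ send $u$ to the projection of $u^\top S(i)$ on $A$.
Agent $i$'s \emph{forecast operator} is $M_i=F(i)F(i)^*$, so that
\[
\ip{z}{M_iz'}=\Cov\bigl[\E_i[z],\E_i[z']\bigr]\qquad\text{for }z,z'\in A.
\]

The next lemma restates the model in these terms.
It concerns centered actions, which solve \eqref{eq_br} with $c=0$.

\begin{lemma}\label{lem_op}
\begin{enumerate}[\rm(i)]
\item The family $(M_i)$ is measurable, $0\le M_i\le I$, and $\rank M_i\le\bar d$.
Conversely, every such family on a separable Hilbert space with a unit vector $\theta$ arises from an information structure with $\bar d$ signals.
\item Centered affine equilibria are the profiles $X(i)=\E_i[z(i)]$, where $z\in L_2([0,1];A)$ solves
\begin{equation}\label{eq_z}
z(i)=b(i)\theta+\int w(i,j)M_jz(j)\dd j.
\end{equation}
There is exactly one solution if $1$ is not an eigenvalue of $T_1$.
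\item With $x(i)=M_iz(i)$, we have, for almost all $i$ and $(i,j)$,
\begin{equation}\label{eq_mom}
\begin{gathered}
\Cov[X(i),\theta]=\ip{x(i)}{\theta},\qquad \Var[X(i)]=\ip{z(i)}{x(i)},\\
\Cov[X(i),X(j)]=\ip{x(i)}{x(j)}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

Thus $z(i)$ is agent $i$'s target, and $x(i)$ is her action net of idiosyncratic noise.

Some information never affects behavior.
For a measurable group $E$ of agents, $M_E=\int_EM_i\dd i$ aggregates the group's expectations.
Let $A^0$ be the closed span of $\theta$ and all higher-order expectations $M_{E_1}\cdots M_{E_n}\theta$.
By separability, $A^0$ is the smallest closed subspace that contains $\theta$ and is invariant under almost every $M_i$.
Since $M_i$ is self-adjoint, projecting a solution of \eqref{eq_z} on $A^0$ gives another solution.
A unique solution therefore lies in $A^0$, and the outcome depends only on the restrictions $M_i|_{A^0}$.
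We call $\calP$ \emph{nonredundant} if $A=A^0$.

\section{Identification of Information Structures}\label{sec_id}

\subsection{Data and Hypothesis}

Let $\calP$ be the true structure.
We discard information that never affects behavior, so $\calP$ is nonredundant from now on.
Define
\[
d(i)=\rank M_i,\quad e(i)=\rank(I-M_i),\quad d=\esssup_i d(i),\quad e=\esssup_i e(i).
\]
Here $d(i)$ counts agent $i$'s relevant signals, and $e(i)\le\infty$ is the dimension of her errors in forecasting the factors.

A \emph{design} is a list of $K\ge1$ payoff structures $(w_k,b_k)$.
Let $\rho_k(i)=(b_k(i),w_k(i,\cdot))$ and $\rho(i)=(\rho_k(i))_{k\le K}$.
A design is then an element of $L_2([0,1];\scrV)$, where $\scrV=(\R\times L_2)^K$.
Agents play an affine equilibrium in each game, and $X_k,z_k,x_k$ denote the centered objects of Lemma~\ref{lem_op}.

The \emph{data} are the moments \eqref{eq_mom} for each game separately.\footnote{Mean actions solve an equation that does not involve information, and with unknown payoffs they can always be matched by the choice of $c$. We therefore ignore them.}
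As in \citet{m2024}, it is enough to observe each game's action distribution at two states.
The conditional means give $\Cov[X_k(i),\theta]$, and the conditional covariances then give the other moments.
No moment involving two different games is observed.

A structure $\calP'$, with factor space $A'$ and operators $M_i'$, is \emph{consistent} if some of its affine equilibria reproduce the data.
With \emph{known payoffs} it must do so under the true design, and with \emph{unknown payoffs} it may use any design.
We do not require $\calP'$ to be nonredundant or its equilibria to be unique.

\begin{definition}
$\calP'$ is \emph{equivalent} to $\calP$ if there is a linear isometry $U:A\to A'$ with $U\theta=\theta$ and $M_i'U=UM_i$ for almost every $i$.
The data \emph{identify} $\calP$ in a class if every consistent member of the class is equivalent to $\calP$.
\end{definition}

No data could give more.
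If $z$ solves \eqref{eq_z} under $\calP$, then $Uz$ solves it under $\calP'$ and has the same moments.
In particular, identification pins down the outcome of every counterfactual game with a unique equilibrium.
When both structures have $d$ signals and $d(i)\equiv d$, equivalence gives $M_i'=UM_iU^*$, hence $F'(i)=UF(i)O(i)^\top$ with $O(i)$ orthogonal.
It then says that, almost everywhere,
\[
P'(i,j)=O(i)P(i,j)O(j)^\top,\qquad P'_\theta(i)=O(i)P_\theta(i),
\]
so each agent's signals are determined up to a change of basis.

We consider two classes: all information structures, and the class $\calD$ of those with $\rank M_i'\le d(i)$ almost everywhere.
If $d(i)\equiv d$, then $\calD$ contains every structure with at most $d$ signals, so it is the $d$-dimensional counterpart of the canonical class.
Identification in $\calD$ then makes $\calP$ the unique consistent structure with the fewest signals.
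Table~\ref{tab} summarizes the results.

\begin{table}[t]
\caption{Number of games needed for identification}\label{tab}
\begin{center}\small
\begin{tabular}{|l|ccc|}\hline
 & Payoffs & Class & Games\\ \hline\hline
\citet[Theorem 3]{m2024} & unknown & one signal & $1$\\
Theorem~\ref{thm_unknown} & unknown & $\calD$ & $d(d+1)/2$\\
Theorem~\ref{thm_known}(i) & known & $\calD$ & $d$\\
Theorem~\ref{thm_known}(ii) & known & all structures & $\max\{d,e\}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Revealing Designs}

Call $t(i)=(M_i,d(i))$ agent $i$'s \emph{type}.
It lies in the space $\calT$ of pairs $(M,\rank M)$ with $0\le M\le I$ of finite rank.
This space is separable under the operator norm plus the difference of ranks.
Write $V_i=\ran M_i$, and write $y\otimes y$ for the operator $v\mapsto\ip yv y$.

\begin{definition}
A design is \emph{revealing} for $\calP$ if the following hold.
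\begin{enumerate}[\rm(R1)]
\item Each game satisfies the criterion of Theorem~\ref{thm_unique}.
\item For open $O\subseteq\calT$ and nonempty open $O'\subseteq\scrV$, if $\{i:t(i)\in O\}$ has positive measure, then so does $\{i:t(i)\in O,\ \rho(i)\in O'\}$.
\item For almost every $i$:
\begin{enumerate}[\rm(a)]
\item if $K\ge d(i)$, the vectors $x_k(i)$ span $V_i$;
\item if $K\ge e(i)$, the vectors $z_k(i)-x_k(i)$ span $\ran(I-M_i)$;
\item if $K\ge d(i)(d(i)+1)/2$, the operators $x_k(i)\otimes x_k(i)$ span the symmetric operators on $V_i$.
\end{enumerate}
\end{enumerate}
\end{definition}

Condition (R2) says that payoffs have full support among similarly informed agents.
Condition (R3) says that the games do not duplicate one another.

\begin{proposition}\label{prop_generic}
Fix $K\ge1$.
\begin{enumerate}[\rm(i)]
\item For every $\calP$, the revealing designs contain a dense $G_\delta$ subset of $L_2([0,1];\scrV)$.
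\item Every design has a random perturbation of arbitrarily small expected norm, whose law does not depend on $\calP$, that is revealing with probability one for each $\calP$.
\item For every design and every $d\ge1$, there is a $\calP$ with $d(i)\equiv d$ that is not identified in $\calD$, even with known payoffs.
\end{enumerate}
\end{proposition}

Part (iii) shows that the dependence of the revealing set on $\calP$ cannot be removed.

\subsection{Identification with Unknown Payoffs}

We can now state the main result.

\begin{theorem}\label{thm_unknown}
Suppose that payoffs are unknown.
\begin{enumerate}[\rm(i)]
\item If $K\ge d(d+1)/2$, every revealing design identifies $\calP$ in $\calD$.
\item If $K<d(d+1)/2$, and a positive measure of agents have $d(i)=d$ and $M_i^2\ne M_i$, then no revealing design identifies $\calP$ in $\calD$.
\item For every $d\ge1$, there is a $\calP$ with $d(i)\equiv d$ that is not identified in $\calD$ by any design with $K<d(d+1)/2$.
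\end{enumerate}
\end{theorem}

For $d=1$, part (i) uses only the condition $x_1(i)\ne0$, and it recovers one-game identification in the canonical class.
The condition $M_i^2\ne M_i$ in part (ii) says that some relevant signal of agent $i$ carries idiosyncratic noise.

To see the idea, note that game $k$ reveals $x_k(\cdot)$ only up to an isometry $U_k$ that fixes $\theta$.
In any consistent member of $\calD$, an agent's $K$ actions span at most $d$ dimensions.
Under (R2), this forces $U_l^*U_k$ to commute with almost every $M_i$.
An operator that does so and fixes $\theta$ fixes all higher-order expectations, so the $U_k$ coincide.
The action variance $\ip{x_k(i)}{M_i^+x_k(i)}$, where $M_i^+$ is the Moore--Penrose inverse, then gives one linear equation per game for a symmetric $d(i)\times d(i)$ matrix.

\subsection{Identification with Known Payoffs}

Known payoffs reveal each agent's target as well as her action.
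This lowers the count and makes it exact for every structure.

\begin{theorem}\label{thm_known}
Suppose that payoffs are known.
\begin{enumerate}[\rm(i)]
\item If $K\ge d$, every revealing design identifies $\calP$ in $\calD$.
If $K<d$, no design does.
\item If $K\ge\max\{d,e\}$, every revealing design identifies $\calP$ among all information structures.
If $K<\max\{d,e\}$, no design does.
\end{enumerate}
\end{theorem}

Since $d(i)\le\bar d$, we have $e<\infty$ exactly when $\dim A<\infty$.
Thus finitely many games can identify $\calP$ without a dimension bound if and only if there are finitely many factors.\footnote{In the negative parts of Theorems~\ref{thm_unknown} and~\ref{thm_known}, the alternative can be chosen to differ from the truth on an arbitrarily small set of agents. It then inherits uniqueness of the centered affine equilibrium, so these results do not rely on multiplicity.}

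Here the link between games comes from a reciprocity identity.
Because conditional expectation is self-adjoint, every information structure satisfies
\begin{equation}\label{eq_recip}
\ip{z_l(i)}{x_k(i)}=\ip{x_l(i)}{z_k(i)}.
\end{equation}
That is, an agent's action in game $k$ covaries with her target in game $l$ exactly as her action in game $l$ covaries with her target in game $k$.
We call the data \emph{linked} if, for every consistent $\calP'$, one linear isometry sends $\theta$ to $\theta$ and $x_k(i)$ to $x_k'(i)$ for all $k$ and almost all $i$.
With known payoffs, Lemma~\ref{lem_link} derives linking from \eqref{eq_recip} and (R2), for any $K$.
The positive parts of Theorem~\ref{thm_known} use only linking and (R3)(a)--(b).

\begin{example}[Continued]
Let firms be symmetrically informed, $M_i\equiv M$.
Take distinct tax rates $\tau_k$ and put $\lambda_k=1/(1-\tau_k)$.
Then $z_k=(\lambda_kI+M)^{-1}\theta$ and $x_k=\theta-\lambda_kz_k$.
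In any consistent structure, symmetric or not, $x_k'(i)=\theta-\lambda_kz_k'$, where $z_k'$ is the common target.
So \eqref{eq_recip} gives
\[
\ip{z_k'}{z_l'}=\frac{\ip\theta{z_k}-\ip\theta{z_l}}{\lambda_l-\lambda_k}\qquad(k\ne l).
\]
The right side is observed, so the data are linked.

By nonredundancy, $M$ has distinct eigenvalues $m_n$, and $\theta$ has a nonzero coordinate $\theta_n$ along each eigenvector.
The coordinates of $z_k$ are $\theta_n/(\lambda_k+m_n)$.
Square submatrices of the Cauchy matrix $[1/(\lambda_k+m_n)]$ are nonsingular, which gives (R3)(a)--(b).
Hence any $d$ distinct tax rates identify $\calP$ in $\calD$, and any $\max\{d,e\}$ identify it among all structures.

With one private and one public signal, as in \citet{ms2002}, $M$ has eigenvalues $1$ and some $m\in(0,1)$.
Thus $d=2$ and $e=1$.
This structure illustrates non-identification in \citet{m2024}.
Any two tax rates distinguish it from every inequivalent Gaussian structure.
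\end{example}

\subsection{Sharp Bounds on Variance Reduction}

With fewer games, the data still bound the variance reduction $r_i(\calP)=\Var[\E_i[\theta]]=\ip\theta{M_i\theta}$.
Let $R_k(i)=z_k(i)-X_k(i)$ be agent $i$'s forecast error in game $k$.
Let $\underline r(i)$ be the share of $\Var[\theta]$ explained by a linear regression on $X_1(i),\ldots,X_K(i)$.
Let $1-\overline r(i)$ be the share explained by $R_1(i),\ldots,R_K(i)$.

\begin{proposition}\label{prop_var}
Suppose that payoffs are known and the data are linked, as they are if $K=1$ or the design is revealing.
Then $\underline r$ and $\overline r$ are determined by the data, and every consistent $\calP'$ satisfies
\[
\underline r(i)\le r_i(\calP')\le\overline r(i)\qquad\text{for almost every }i.
\]
Conversely, every measurable function between $\underline r$ and $\overline r$ equals $r_i(\calP')$ almost everywhere for some consistent $\calP'$ with at most $K+1$ signals.
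\end{proposition}

For one game, the interval is
\[
\Corr[\theta,X(i)]^2\le r_i\le1-\Corr[\theta,R(i)]^2,
\]
where a correlation with a constant is read as zero.
The lower end is the bound in Proposition~1 of \citet{m2024}.
The upper end holds because an agent can know nothing that predicts her own error.

\begin{example}[Continued]
Take one private signal, one public signal, and one tax rate.
Since $M$ is invertible and $z$ is not parallel to $\theta$, the true variance reduction strictly exceeds the lower bound.
Since $I-M$ has rank one and $(I-M)z\ne0$, it equals the upper bound.
\end{example}

\section{Conclusion}\label{sec_conc}

The failure of identification beyond one signal is a consequence of observing only one game.
With $d$ relevant signals, $d(d+1)/2$ generic games recover the information structure when payoffs are unknown, and $d$ games recover it when they are known.
Both numbers are optimal.

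Some limits remain.
Genericity is in the $L_2$ topology, and (R2) entails unbounded payoff heterogeneity, although on a set of agents that can be arbitrarily small.
Beyond the market example, we have not determined the counts for restricted families of payoffs.
With unknown payoffs, structures that lack the idiosyncratic noise of Theorem~\ref{thm_unknown}(ii) may need fewer games.
Finally, the alternatives we consider are Gaussian with affine play, and we do not study estimation.

\appendix

\section{Proofs for the Equilibrium Analysis}

\subsection{Proof of Theorem~\ref{thm_unique}}

For a symmetric $n$-tensor $u$, let $H_n(i,u)$ be the associated Wick polynomial of degree $n$ in $S(i)$, divided by $\sqrt{n!}$.
We use two standard facts \citep[Chapters~2--4]{janson}.
Every square-integrable function of $S(i)$ has a unique expansion $\sum_nH_n(i,u_n)$.
Moreover, $\E[H_n(i,u)H_m(j,v)]$ equals $\ip u{P(i,j)^{\otimes n}v}$ if $m=n$, and zero otherwise.

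\emph{The criterion.}
Let $X(i)=\sum_nH_n(i,u_n(i))$ be a BNE, and put $Z(i)=b(i)\theta+c(i)+\int w(i,j)X(j)\dd j$.
Then $\ip{u_n(i)}u=\E[Z(i)H_n(i,u)]$.
The map $Z(\cdot)$ is strongly measurable, being a bounded linear image of $(b(i),c(i),w(i,\cdot))$.
The map $H_n(\cdot,u)$ is weakly measurable, since its covariances are measurable.
Hence $u_n$ is measurable, and $\sum_n\int\|u_n\|^2<\infty$.
Testing \eqref{eq_br} against $H_n(i,u)$ shows that it is equivalent to
\begin{equation}\label{eq_chaos}
u_n=T_nu_n+f_n\quad\text{for all }n,\qquad f_0=c,\quad f_1=bP_\theta,\quad f_n=0\ \ (n\ge2).
\end{equation}
A solution that holds almost everywhere extends uniquely to every agent through \eqref{eq_br}.

If no $T_n$ has eigenvalue $1$, the Fredholm alternative gives unique $u_0$ and $u_1$, and forces $u_n=0$ for $n\ge2$.
If $T_nu=u\ne0$, adding multiples of $H_n(i,u(i))$ to a BNE gives other BNEs, so there is either no BNE or a continuum.

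\emph{Genericity.}
Call a game \emph{good} if it satisfies the criterion and $\|P(i,j)\|<1$ almost everywhere.
Replacing $S(i)$ by $\sqrt{1-\epsilon}\,S(i)+\sqrt\epsilon\,\varepsilon(i)$, with independent standard normal vectors $\varepsilon(i)$, gives $\|P(i,j)\|\le1-\epsilon$ off the diagonal.
The compact operators $T_n$ have countably many eigenvalues in total.
So replacing $w$ by $sw$ gives the criterion for all but countably many $s$.
Thus good games are dense.

It remains to show that the criterion holds near any good game.
For all $n\ge N$,
\[
\|T_n\|^2\le\iint w(i,j)^2\|P(i,j)\|^{2N}\dd i\dd j.
\]
At a good game, the right side is below one for some $N$, by dominated convergence.
Since $\|P(i,j)\|\le1$, both this integral and each kernel $wP^{\otimes n}$ depend continuously on $(w,P)$ in $L_2$.
Hence all nearby games have $\|T_n\|<1$ for $n\ge N$, and $I-T_n$ remains invertible for the finitely many $n<N$.
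\qed

\subsection{Proof of Lemma~\ref{lem_op}}

The map $F(\cdot)$ is weakly measurable into a separable space, hence measurable.
Each $F(i)$ is a contraction, and $F(i)^*z=\Cov[S(i),z]$.
This gives the first claim in (i).
For the converse, realize the Hilbert space as a Gaussian space and factor $M_i=F(i)F(i)^*$ measurably by the Gram--Schmidt procedure.
Let $\xi_a(i)\in A$ be the $a$-th column of $F(i)$, and set
\[
S(i)=\xi(i)+\bigl(I-F(i)^*F(i)\bigr)^{1/2}\varepsilon(i),
\]
with standard normal vectors $\varepsilon(i)$ independent of one another and of $A$.
The noise terms have zero Pettis integrals, so $A$ is a factor space and the forecast operators are the $M_i$.

In any structure, an aggregate lies in $A$ and so equals its projection: $\int f^\top S=\int F(j)f(j)\dd j$.
Taking inner products of two aggregates gives $P(i,j)=F(i)^*F(j)$ almost everywhere.
For $X(i)=\varphi(i)^\top S(i)$, condition \eqref{eq_br} now reads $\varphi(i)=F(i)^*z(i)$ with $z=b\theta+G\varphi$, where $G\varphi(i)=\int w(i,j)F(j)\varphi(j)\dd j$.
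This is \eqref{eq_z}, and \eqref{eq_mom} follows.
The operator $T=GF^*$ in \eqref{eq_z} is Hilbert--Schmidt and has the same nonzero eigenvalues as $T_1=F^*G$.
The Fredholm alternative completes the proof.
\qed

\section{Proofs of the Identification Results}

\setcounter{lemma}{0}
\renewcommand{\thelemma}{B\arabic{lemma}}

Lebesgue measure is written $|E|$.
When we choose a vector or an operator for each agent, the admissible choices form a Borel set.
The Jankov--von Neumann theorem \citep[Theorem~18.1]{kechris} then provides a choice that is measurable off a null set.

\subsection{Preliminary Lemmas}

Define $L_k:\R\times L_2\to A$ by $L_k(\beta,f)=\beta\theta+\int f(j)x_k(j)\dd j$, and let $A_k$ be the closure of its range.
Then $z_k(i)=L_k\rho_k(i)$.
Also $x_k(i)\in A_k$ almost everywhere, as one sees by testing against a countable basis of $A_k^\perp$.
Put $L=(L_1,\ldots,L_K)$ and $z(i)=(z_k(i))_{k\le K}$.

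\begin{lemma}\label{lem_iso}
If $\calP'$ is consistent, there are linear isometries $U_k:A_k\to A'$ with $U_k\theta=\theta$ and $x_k'(i)=U_kx_k(i)$ almost everywhere.
With known payoffs, also $z_k'(i)=U_kz_k(i)$.
\end{lemma}

\begin{proof}
By \eqref{eq_mom}, the data determine all inner products between values of $L_k$.
So $U_kL_k=L_k'$ defines an isometry.
It gives $\int fx_k'=\int fU_kx_k$ for all $f$, hence $x_k'=U_kx_k$.
With known payoffs, $z_k'(i)=L_k'\rho_k(i)=U_kz_k(i)$.
\end{proof}

\begin{lemma}\label{lem_rich}
Assume {\rm(R2)}.
Then $A_k=A$ for every $k$.
Moreover, if a closed set $\Gamma\subseteq\calT\times A^K$ contains $(t(i),z(i))$ for almost every $i$, then it contains $\{t(i)\}\times A^K$ for almost every $i$.
\end{lemma}

\begin{proof}
Let a closed set $\Gamma_0\subseteq\calT\times\scrV$ contain $(t(i),\rho(i))$ almost everywhere.
Let $t$ be in the essential range of $t(\cdot)$.
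If $(t,v)\notin\Gamma_0$, some open product neighborhood of $(t,v)$ misses $\Gamma_0$, which contradicts (R2).
Almost every $t(i)$ lies in the essential range, so $\{t(i)\}\times\scrV\subseteq\Gamma_0$ for almost every $i$.

Apply this to the closed condition $ML_kv_k\in A_k$, which holds at $(t(i),\rho(i))$ because $x_k(i)\in A_k$.
It follows that $A_k$ is invariant under almost every $M_i$.
Since $\theta\in A_k$, nonredundancy gives $A_k=A$.
Finally, apply it to $\Gamma_0=\{(t,v):(t,Lv)\in\Gamma\}$ and use that $L$ has dense range.
\end{proof}

\begin{lemma}\label{lem_comm}
Let $U_k,U_l:A\to A'$ be linear isometries that fix $\theta$.
If $C=U_l^*U_k$ commutes with almost every $M_i$, then $U_k=U_l$.
\end{lemma}

\begin{proof}
The closed subspace $\ker(C-I)$ contains $\theta$ and is invariant under almost every $M_i$.
So $C=I$, and $\|U_kv-U_lv\|^2=2\|v\|^2-2\ip v{Cv}=0$ for all $v$.
\end{proof}

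\begin{lemma}\label{lem_link}
With known payoffs, {\rm(R2)} implies that the data are linked.
\end{lemma}

\begin{proof}
Fix a consistent $\calP'$ and $k\ne l$, and put $C=U_l^*U_k$.
By Lemma~\ref{lem_iso}, identity \eqref{eq_recip} for $\calP'$ reads
\[
\ip{z_l(i)}{(CM_i-M_iC)z_k(i)}=0.
\]
This is a closed condition on $(t(i),z(i))$.
By Lemma~\ref{lem_rich}, for almost every $i$ it holds with arbitrary vectors in place of $z_l(i)$ and $z_k(i)$.
Hence $CM_i=M_iC$, and Lemma~\ref{lem_comm} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_generic}}

For each clause of (R3) that applies to agent $i$, let $m$ be the dimension to be spanned, and take the Gram determinant of the first $m$ of the objects in that clause.
View it as a function of $(z_1,\ldots,z_K)\in A^K$, with $x_k=M_iz_k$.
Let $p_i$ be the product of these determinants.
Each factor is a nonzero continuous polynomial, so $p_i$ is one too.
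Condition (R3) holds if $p_i(z(i))\ne0$ almost everywhere.

\emph{The random design.}
Let $(v_n)$ be dense in the unit sphere of $\scrV$.
Let $h_1,h_2,\ldots$ enumerate the functions $\mathbf 1_Jv_n$, where $J$ is a dyadic interval.
Given $\epsilon\in(0,1)$, draw the following independently:
\begin{itemize}
\item $s$, uniform on $[1-\epsilon,1]$, and standard normal variables $\xi_m$;
\item vectors $u_m\in\scrV$, from one distribution with full support and finite second moment;
\item intervals $J_m$, each uniform among the $4^m$ dyadic intervals of length $4^{-m}$.
\end{itemize}
Let $\eta(i)=u_m$ for the largest $m$ with $i\in J_m$, and $\eta(i)=0$ if there is no largest such $m$.
Perturb a given design $\rho^0$ to
\[
\rho=s\Bigl(\rho^0+\epsilon\eta+\epsilon\sum_{m\ge1}2^{-m}\xi_mh_m\Bigr).
\]
The series converges uniformly almost surely, and $\E\|\eta\|^2\le\sum_m4^{-m}\E\|u_1\|^2$.
So $\E\|\rho-\rho^0\|=O(\epsilon)$.
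Now fix $\calP$.

\emph{Condition {\rm(R1)}.}
Given the other variables, only countably many values of $s$ violate it.

\emph{Condition {\rm(R2)}.}
By separability, it suffices to fix a set $E$ with $|E|>0$ and a nonempty open $O'\subseteq\scrV$, and to show that $|E\cap\rho^{-1}(O')|>0$ almost surely.
Condition on $s$ and $(\xi_m)$, so that $\rho=f+s\epsilon\eta$ with $f$ fixed.
After shrinking $E$, there is a nonempty open $O''$ such that $f(i)+s\epsilon u\in O'$ for all $i\in E$ and $u\in O''$.
The events
\[
\{u_m\in O''\text{ and }|J_m\cap E|>|J_m|/2\}
\]
are independent.
By the Lebesgue density theorem, their probabilities tend to $\Pr(u_1\in O'')|E|>0$.
So one of them occurs almost surely.
The later intervals have total length $|J_m|/3$, and hence $\eta=u_m$ on a subset of $E$ of positive measure.

\emph{Condition {\rm(R3)}.}
Fix $i$, and consider a line $\rho+\alpha h_m$ through a design at which $I-T$ is invertible in each game.
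The compact operator $T$ is affine in $\alpha$.
By the analytic Fredholm theorem \citep[Theorem~VI.14]{rs}, after complexification, $(I-T)^{-1}$ is meromorphic in $\alpha\in\mathbb C$.
The same is then true of $x_k$, of $z_k(i)=L_k(\rho_k(i)+\alpha h_{m,k}(i))$, and of $p_i(z(i))$.
So $p_i(z(i))$ either vanishes identically on the line or has countably many zeros there.

If $\rho$ satisfies (R1) and (R2), the second case occurs for some $m$.
Indeed, $L$ has dense range by Lemma~\ref{lem_rich}, so $p_i(L(\rho(i)+\alpha v_n))\ne0$ for some real $\alpha$ and some $n$.
As a dyadic interval $J\ni i$ shrinks, the design $\rho+\alpha\mathbf 1_Jv_n$ tends to $\rho$, and its operator $L$ tends to that of $\rho$.
Agent $i$'s targets therefore tend to $L(\rho(i)+\alpha v_n)$, and $p_i$ is nonzero at them for small $J$.

Given all variables other than $\xi_m$, the random design has a density on a line with direction $h_m$.
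Hence the event that $p_i(z(i))=0$ while the second case occurs for $m$ has probability zero.
A union over $m$ gives $\Pr(p_i(z(i))=0)=0$.
Fubini's theorem now yields (R3) almost surely, which proves (ii).

\emph{Part {\rm(i)}.}
Condition (R1) is a countable intersection of open conditions.
So is (R2), since $|E\cap\rho^{-1}(O')|$ is lower semicontinuous in $\rho$ by Fatou's lemma.
On the open set where each $I-T$ is invertible, $z$ is continuous in $\rho$.
There $|\{i:p_i(z(i))=0\}|$ is upper semicontinuous, again by Fatou's lemma, so its zero set is a $G_\delta$.
The intersection of these sets is dense by the proof of (ii).

\emph{Part {\rm(iii)}.}
Take $A=\R^{K+d}$ and $\kappa\in(0,1)$ with $\kappa\|w_k\|<1$ for all $k$.
For $i\le1/2$, let $M_i$ be $\kappa$ times the orthogonal projection on a $d$-dimensional subspace, and let this subspace be uniformly distributed as $i$ varies.
Only $\{0\}$ and $A$ are invariant under almost all these operators.
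For $i>1/2$, let $M_i=0$.
Call this structure $\calP'$, and let $z_k$ be its unique solutions of \eqref{eq_z}.

Form $\calP$ by giving each $i>1/2$ the operator $\kappa$ times the projection on a $d$-dimensional subspace orthogonal to $z_1(i),\ldots,z_K(i)$.
Then $\calP$ is nonredundant, has $d(i)\equiv d$, and has the same unique solutions and the same data.
But $\calP'\in\calD$ is not equivalent to it, because equivalence implies $\rank M_i'\ge\rank M_i$.
\qed

\subsection{Proof of Theorem~\ref{thm_unknown}}

\emph{Part {\rm(i)}.}
Let $\calP'\in\calD$ be consistent.
By Lemmas~\ref{lem_iso} and~\ref{lem_rich}, each $U_k$ is defined on $A$.
We first show that the $U_k$ coincide.
Assume $K\ge2$.
Together with $K\ge d(d+1)/2$, this gives $K\ge d+1$.

For $t=(M,q)\in\calT$ and $z\in A^K$, let $\underline G$ be the Gram matrix of the vectors $U_kMz_k$.
Let $\Gamma$ be the set of $(t,z)$ for which some symmetric $K\times K$ matrix $G$ satisfies
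\begin{equation}\label{eq_G}
G\ge\underline G,\qquad\rank G\le q,\qquad G_{kk}=\ip{z_k}{Mz_k}\quad\text{for all }k.
\end{equation}
The diagonal bounds $G$, so $\Gamma$ is closed.
It contains $(t(i),z(i))$ almost everywhere.
To see this, take $G_{kl}=\ip{z_k'(i)}{M_i'z_l'(i)}$, and use $M_i'\ge(M_i')^2$, $\rank M_i'\le d(i)$, and the equality of action variances.

By Lemma~\ref{lem_rich}, for almost every $i$, \eqref{eq_G} is solvable for every $z\in A^K$.
Fix such an $i$ with $q=d(i)\ge1$, and write $M=M_i$ and $V=V_i$.
The vectors $y_k=Mz_k$ can be chosen freely in $V$, and $G_{kk}=\ip{y_k}{M^+y_k}$.
We set $y_k=0$ for $k>q+1$.

First, the $q$-dimensional spaces $U_kV$ coincide.
Otherwise, after relabeling, choose $y_1$ with $U_1y_1\notin U_2V$.
Choose $y_3,\ldots,y_{q+1}$ one at a time so that $U_1y_1,U_3y_3,\ldots,U_{q+1}y_{q+1}$ are independent.
Their span has dimension $q$ and differs from $U_2V$, so some $U_2y_2$ lies outside it.
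Then $\rank G\ge\rank\underline G=q+1$, contrary to \eqref{eq_G}.
Call the common space $W$.

Second, take any nonzero $u\in W$, and choose $y_1,y_2$ with $U_1y_1=U_2y_2=u$.
Choose $y_3,\ldots,y_{q+1}$ so that their images complete $u$ to a basis of $W$.
Then $\rank\underline G=q\ge\rank G$.
Since $G\ge\underline G\ge0$, the two matrices have the same kernel.
This kernel contains $(1,-1,0,\ldots,0)$, so $G_{11}=G_{22}$.
In other words,
\[
\ip u{U_1M^+U_1^*u}=\ip u{U_2M^+U_2^*u}\qquad\text{for all }u\in W.
\]
Both operators vanish on $W^\perp$, so they are equal.
Taking Moore--Penrose inverses gives $U_1MU_1^*=U_2MU_2^*$.
Multiplying by $U_2^*$ on the left and $U_1$ on the right shows that $U_2^*U_1$ commutes with $M$.
This is trivially so when $d(i)=0$.
Lemma~\ref{lem_comm} gives $U_1=U_2$, and the same argument applies to any pair of games.

Let $U$ be the common isometry, with $U=U_1$ if $K=1$.
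By (R3), the vectors $x_k'(i)=Ux_k(i)$ span $UV_i$.
They lie in $\ran M_i'$, whose dimension is at most $d(i)$, so $\ran M_i'=UV_i$.
Equality of action variances says that
\[
\ip{x_k(i)}{U^*(M_i')^+Ux_k(i)}=\ip{x_k(i)}{M_i^+x_k(i)}\qquad\text{for all }k.
\]
By (R3)(c), the two quadratic forms agree on $V_i$.
Hence $M_i'=UM_iU^*$, and $\calP'$ is equivalent to $\calP$.

\medskip
Parts (ii) and (iii) use the following construction.

\begin{lemma}\label{lem_perturb}
With unknown payoffs, $\calP$ is not identified in $\calD$ if the following hold for all $i$ in a set $E$ of positive measure.
\begin{enumerate}[\rm(a)]
\item For each $k$, either $x_k(i)=0$ or $V_i\cap A_k^\perp=\{0\}$.
\item There is a symmetric $\Delta\ne0$ on $V_i$ such that $M_i^++\Delta\ge I$ on $V_i$ and $\ip{x_k(i)}{\Delta x_k(i)}=0$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M_i^+\ge I$ on $V_i$, property (b) also holds for $\epsilon\Delta$ with $\epsilon\in(0,1]$.
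On $V_i$, the polynomial $\det(M_i^++\epsilon\Delta)$ is nonconstant, because $M_i^{1/2}\Delta M_i^{1/2}$ is nonzero and symmetric.
So we may assume $\det(M_i^++\Delta)\ne\det M_i^+$.
For $i\in E$, let $M_i'$ equal $(M_i^++\Delta)^{-1}$ on $V_i$ and zero on $V_i^\perp$.
Then $0\le M_i'\le I$ and $\rank M_i'=d(i)$.

If $V_i\cap A_k^\perp=\{0\}$, then $M_i'L_k$ maps onto $V_i$.
Indeed, if $y\in V_i$ is orthogonal to its range, then $M_i'y\in V_i\cap A_k^\perp$, so $y=0$.
By (a), we can thus choose $\rho_k'(i)$ with $M_i'L_k\rho_k'(i)=x_k(i)$.
Shrink $E$ so that these choices are bounded, and leave $M_i$ and $\rho(i)$ unchanged outside $E$.

Now $z_k'(i)=L_k\rho_k'(i)$ satisfies $M_i'z_k'(i)=x_k(i)$ for all agents.
So it solves \eqref{eq_z} for the new primitives, with $x_k'=x_k$.
For $i\in E$, the action variance is $\ip{x_k(i)}{(M_i^++\Delta)x_k(i)}$, which is unchanged by (b).
Thus $\calP'$ is consistent.
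Equivalence would give $M_i$ and $M_i'$ the same nonzero eigenvalues with multiplicity, since their ranks agree.
Their determinants on $V_i$ differ, so $\calP'$ is not equivalent to $\calP$.
\end{proof}

\emph{Part {\rm(ii)}.}
Here $d\ge2$.
Condition (a) holds by Lemma~\ref{lem_rich}.
For (b), take any $M$ of rank $d$ with $M^2\ne M$.
In a suitable orthonormal basis of $\ran M$, we have $M^+-I=\operatorname{diag}(q_1,\ldots,q_d)\ge0$ with $q_1>0$.
Put $\Delta=\operatorname{diag}(-q_1/2,1,\ldots,1)$, so that $M^++\Delta-I$ is positive definite.

The cone $\ip y{\Delta y}=0$ consists of the points $(\pm\sqrt{2/q_1}\,\|\tilde y\|,\tilde y)$ with $\tilde y\in\R^{d-1}$.
Evaluating at both signs shows that any quadratic form vanishing on it is a multiple of $\Delta$.
Hence the operators $y\otimes y$, with $y$ in the cone, span a space of dimension $d(d+1)/2-1\ge K$.
Choose $y_k=Mz_k$ in the cone so that the $y_k\otimes y_k$ are independent.

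Consider $(\hat M,\hat z)$ near $(M,z)$, with $\hat M$ of rank $d$, and put $\hat y_k=\hat M\hat z_k$.
Compress $\Delta$ to $\ran\hat M$, and project the result on the orthogonal complement of the operators $\hat y_k\otimes\hat y_k$.
These operations and $\hat M^+$ are continuous at $(M,z)$, since the rank is constant and the operators are independent.
So (b) holds on a neighborhood of $((M,d),z)$.

Let $\Gamma\subseteq\calT\times A^K$ be the complement of the interior of the set where (b) holds.
We have shown that $\{t(i)\}\times A^K\not\subseteq\Gamma$ for a positive measure of agents.
By Lemma~\ref{lem_rich}, a positive measure of agents have $(t(i),z(i))\notin\Gamma$, and Lemma~\ref{lem_perturb} applies.

\emph{Part {\rm(iii)}.}
Take $A=\R^{2d}$.
Let $M_i$ be one half of the orthogonal projection on $V_i$, where $V_i$ is uniformly distributed over the $d$-dimensional subspaces as $i$ ranges over $[0,1]$.
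This structure is nonredundant.
Fix any design with $K<d(d+1)/2$ and any affine equilibria.

If $x_k\ne0$ on a set of positive measure, then $V_i$ meets $A_k$ nontrivially with positive probability.
This requires $\dim A_k>d$.
Then $\dim A_k^\perp<d$, and so $V_i\cap A_k^\perp=\{0\}$ almost everywhere.
Thus (a) holds for almost every $i$.
Counting dimensions gives a symmetric $\Delta$ of norm one that satisfies the $K$ equations in (b).
Since $M_i^+=2I$ on $V_i$, the inequality in (b) holds too, and Lemma~\ref{lem_perturb} applies.
\qed

\subsection{Proof of Theorem~\ref{thm_known}}

\emph{Sufficiency.}
Let $\calP'$ be consistent.
By Lemmas~\ref{lem_iso} and~\ref{lem_link}, one isometry $U$ satisfies
\begin{equation}\label{eq_link}
M_i'Uz_k(i)=UM_iz_k(i)\qquad\text{for all }k\text{ and almost all }i.
\end{equation}
By (R3)(a), the closed span of $\theta$ and the $x_k(i)$ is invariant under almost every $M_i$, so $U$ is defined on all of $A$.
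Let $Z_i$ be the span of the $z_k(i)$.
Condition (R3)(a) gives $A=Z_i+\ker M_i$.
In view of \eqref{eq_link}, it suffices to prove that $M_i'Un=0$ for $n\in\ker M_i$.

In case (i), $\ran M_i'$ contains $UV_i$ and has dimension at most $d(i)$, so the two spaces are equal.
Since $Un$ is orthogonal to $UV_i$, we get $M_i'Un=0$.

In case (ii), (R3)(b) lets us write $n=a+n'$ with $a\in Z_i$ and $M_in'=n'$.
The self-adjoint operator $D=U^*M_i'U-M_i$ vanishes on $Z_i$.
Therefore
\[
0\le\ip{Un}{M_i'Un}=\ip n{Dn}=\ip{n'}{Dn'}=\ip{Un'}{M_i'Un'}-\|n'\|^2\le0.
\]
Since $M_i'\ge0$, this gives $M_i'Un=0$.

\emph{Necessity.}
Fix any design and any affine equilibria.
By Lemma~\ref{lem_op}, any measurable family $(M_i')$ on $A$ of bounded rank, with $0\le M_i'\le I$ and $M_i'z_k(i)=x_k(i)$, gives a consistent structure.
Let $Q_i$ be the orthogonal projection on the span of the vectors $M_i^{1/2}z_k(i)$, and put
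\begin{equation}\label{eq_low}
\underline M_i=M_i^{1/2}Q_iM_i^{1/2}.
\end{equation}
This family is consistent, lies in $\calD$, and has rank at most $K$.
If $K<d$, its rank is below $d(i)$ for a positive measure of agents, so it is not equivalent to $\calP$.

If $K<e$, take a set of positive measure on which $e(i)>K$.
There, choose a unit vector $n_i\in\ran(I-M_i)^{1/2}$ orthogonal to every $(I-M_i)^{1/2}z_k(i)$.
Set $u_i=(I-M_i)^{1/2}n_i\ne0$ and $M_i'=M_i+u_i\otimes u_i$, and set $M_i'=M_i$ elsewhere.
Then $M_i\le M_i'\le I$ and $M_i'z_k(i)=x_k(i)$, so this family is consistent.

Suppose that an isometry $U:A\to A$ made it equivalent to $\calP$.
If $Uv=v$, then $\ip v{M_i'v}=\ip{Uv}{UM_iv}=\ip v{M_iv}$.
Since $M_i'\ge M_i$, this gives $M_i'v=M_iv$, and hence $UM_iv=M_i'Uv=M_iv$.
So the fixed space of $U$ contains $\theta$ and is invariant under almost every $M_i$.
Nonredundancy gives $U=I$ and $M_i'=M_i$ almost everywhere, a contradiction.
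\qed

\subsection{Proof of Proposition~\ref{prop_var}}

The data are linked by Lemma~\ref{lem_iso} if $K=1$, and by Lemma~\ref{lem_link} if the design is revealing.
Fix $i$ and drop it from the notation.
For an operator $N\ge0$, let $\Phi(N)$ be the squared norm of the projection of $N^{1/2}\theta$ on the span of the vectors $N^{1/2}z_k$.
Then $\Phi(N)\le\ip\theta{N\theta}$, and $\Phi(N)$ depends only on the numbers $\ip\theta{Nz_k}$ and $\ip{z_k}{Nz_l}$.

For $N=M$, these numbers are $\Cov[\theta,X_k]$ and $\Cov[X_k,X_l]$.
For $N=I-M$, they are $\Cov[\theta,R_k]$ and $\Cov[R_k,R_l]$.
Hence $\Phi(M)=\underline r$ and $\Phi(I-M)=1-\overline r$.
By \eqref{eq_link}, all these numbers are the same in every consistent structure.
Applying the inequality to $M'$ and $I-M'$ gives the two bounds.

For sharpness, start from $\underline M$ in \eqref{eq_low}, which has $\ip\theta{\underline M\theta}=\underline r$.
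Put $N=I-\underline M$, and let $n$ be the component of $N^{1/2}\theta$ orthogonal to all $N^{1/2}z_k$.
Then $\|n\|^2=(1-\underline r)-(1-\overline r)=\overline r-\underline r$.
If $n=0$, keep $\underline M$.
Otherwise put $u=N^{1/2}n/\|n\|$.
We have $u\otimes u\le N$, $\ip u{z_k}=0$, and $\ip u\theta^2=\overline r-\underline r$.

For $\alpha\in[0,1]$, the operator $M'=\underline M+\alpha\,u\otimes u$ therefore lies between $0$ and $I$, has rank at most $K+1$, and sends $z_k$ to $x_k$.
Its variance reduction is $\underline r+\alpha(\overline r-\underline r)$.
Choosing $\alpha$ agent by agent and applying Lemma~\ref{lem_op} completes the proof.
\qed

\end{document}
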